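# The exact range of the tensor product of Lorentz spaces, and positive Hankel matrices on $\ell^P$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<p<r\le q\le\infty$, Astashkin proved that the tensor product maps $L_{pr}\times L_{pq}$ into $L_{pq}(\log L)^{1/r-1/p}$. We give a strictly smaller target whenever $r<\infty$. When $1/r+1/q\le 1/p$ we identify the smallest symmetric target, and show that each of its elements is dominated, after rearrangement, by a single tensor. For all these exponents we determine the admissible targets $L_{pu}(\log L)^\beta$. The main step is an extension to all $\ell^P$ of Fefferman's $\ell^2$ criterion for the boundedness of Hankel matrices with nonnegative entries.

## 1. Introduction

Let $\mu$ be Lebesgue measure on $I=[0,1]$ or on $I^2$, and let $h^*$ be the nonincreasing rearrangement of $|h|$. Symmetric spaces are Banach spaces, and we identify those on $I$ and $I^2$ through rearrangements. The Lorentz–Zygmund space $L_{pu}(\log L)^\beta$ consists of all $h$ with
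$$t^{1/p}\ln^\beta(e/t)\,h^*(t)\in L_u\big((0,1),dt/t\big).$$
For $\beta=0$ it is the Lorentz space $L_{pu}$. Throughout,
$$1<p<r\le q\le\infty,\qquad \frac1\sigma=\frac1r+\frac1q,\qquad \gamma=\frac1p-\frac1\sigma .$$

Write $(f\otimes g)(x,y)=f(x)g(y)$. Call a symmetric space $E$ a *target* if $\otimes:L_{pr}\times L_{pq}\to E$ is bounded. By the closed graph and uniform boundedness theorems, $E$ is a target if and only if it contains the *range*
$$\mathcal R=\{h:\ h^*\le (f\otimes g)^*\ \text{ for some } f\in L_{pr},\ g\in L_{pq}\}.$$

### Known results

- O'Neil [11] proved that $L_{pu}$ is a target exactly when $1/u\le-\gamma$. In particular, there is no such target when $\gamma>0$.
- Astashkin [2, Theorem 2.1] proved that $L_{pq}(\log L)^{1/r-1/p}$ is a target. If $r<q=\infty$, so is the closure of $L_\infty$ in that space. For $\gamma\le0$ he intersected this target with O'Neil's space $L_{ps}$, where $1/s=-\gamma$ [2, Corollary 2.7].
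- He also showed that the exponent $1/r-1/p$ is sharp when the second index is $q$, and that his target is the smallest one when $r=q=\infty$.

In the excluded case $r\le p$, the smallest target is $L_{pq}$. See [3, 8] for related work. To my knowledge, the targets in [2] are the best previously known, and for $r>p$ the smallest target was known only when $r=q=\infty$.

### New results

Sequences are indexed by $\mathbb N_0=\{0,1,\dots\}$ unless stated otherwise. The *profile* of $h$ is the sequence
$$d_n(h)=2^{np}\,\mu\{|h|>2^n\}.$$
Let $\mathcal I_0$ be the family of singletons of $\mathbb N_0$. For $m\ge1$, let $\mathcal I_m$ be the family of integer intervals $[l2^m,(l+1)2^m)$ with $l\ge1$. For a sequence $w\ge0$, put $w(J)=\sum_{n\in J}w_n$ and
$$[w]_P=\sup_{m\ge0}\Big(\sum_{J\in\mathcal I_m}w(J)^P\Big)^{1/P}.$$

**Theorem 1.** *If $\gamma\ge0$, then $\mathcal R$ is itself a symmetric space, and hence is the smallest target. It is described as follows.*

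**(a)** *If $\gamma>0$, then $h\in\mathcal R$ if and only if*
$$\int_0^1\Big(\ln^{-\gamma}(e/t)\sup_{t\le \xi\le1}\xi^{1/p}h^*(\xi)\Big)^{\sigma}\frac{dt}{t\ln(e/t)}<\infty, \tag{1}$$
*with the usual supremum when $\sigma=\infty$.*

**(b)** *If $\gamma=0$, the following are equivalent:*

1. *$h\in\mathcal R$;*
2. *$\sup\{\sum_n w_nd_n(h):\ w\ge0,\ [w]_{r/p}\le1\}<\infty$;*
3. *there are numbers $y_J\ge0$ such that*
$$d(h)\le\sum_{m\ge0}\sum_{J\in\mathcal I_m}y_J1_J,\qquad \sum_{m\ge0}\Big(\sum_{J\in\mathcal I_m}y_J^{q/p}\Big)^{p/q}<\infty .$$

The Lorentz sequence space $\ell^{S,T}$ is defined by $\sum_n (n+1)^{T/S-1}(c_n^*)^T<\infty$.

**Theorem 2.** *Let $\gamma<0$ and $s=-1/\gamma$. Every $h\in\mathcal R$ satisfies $d(h)\in\ell^{s/p,\,\sigma/p}$. Conversely, $h\in\mathcal R$ whenever $d(h)$ has a nonincreasing majorant in $\ell^{s/p,\,\sigma/p}$. The set $Y=\{h:d(h)\in\ell^{s/p,1}\}$ is a symmetric space and a target.*

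Put $X=\mathcal R$ if $\gamma\ge0$, and $X=Y$ if $\gamma<0$.

**Corollary 3.** **(a)** *Let $1\le u\le\infty$. Then $L_{pu}(\log L)^\beta$ is a target if and only if*
$$\beta\le0\qquad\text{and}\qquad \beta\le\frac1r+\frac1q-\frac1p-\frac1u,$$
*with the second inequality strict when $u<\sigma$.*

**(b)** *The target $X$ is contained in Astashkin's targets, strictly if $r<\infty$. Indeed, if $r<\infty$, a single function outside $X$ lies in the closure of $L_\infty$ in every target $L_{pu}(\log L)^\beta$.*

O'Neil's result is the case $\beta=0$ of (a), and Astashkin's is the case $u=q$. For $\gamma<0$ I do not identify the smallest symmetric target. Section 7 shows that the problem then depends on additive structure.

Theorem 1(b) rests on the following result.

**Theorem 4.** *Let $1<P<\infty$, $1/P+1/P'=1$ and $w\ge0$. The Hankel matrix $H_w=(w_{i+j})_{i,j\ge0}$ satisfies*
$$\|H_w\|_{\ell^P\to\ell^P}\approx[w]_{\min(P,P')},$$
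*with constants depending only on $P$.*

For $P=2$ this is a theorem of C. Fefferman, proved in [5, 12] through $H^1$–BMO duality; see [7] for its history. The case $P\ne2$ appears to be new. Both [1] and [6] note the absence of an analogue of Nehari's theorem on $\ell^P$. Our proof includes $P=2$ and uses no Fourier analysis. It uses random dyadic grids, as in [9], and an energy argument suggested by Bellman function proofs of the Carleson embedding theorem.

**Notation.** Put $R=r/p$, $Q=q/p$, $T=\sigma/p$ and $\Gamma=p\gamma$. Thus
$$1<R\le Q\le\infty,\qquad \frac1T=\frac1R+\frac1Q=1-\Gamma.$$
Let $B_0=\{0\}$ and $B_k=[2^{k-1},2^k)$ for $k\ge1$.

## 2. Reduction to convolutions

**Lemma 5.** *A function $h$ belongs to $L_{pu}(\log L)^\beta$ if and only if $\big((n+1)^\beta d_n(h)^{1/p}\big)\in\ell^u$. If this sequence also tends to zero, then $h$ lies in the closure of $L_\infty$. In particular, $h\in L_{pr}$ if and only if $d(h)\in\ell^R$.*

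*Proof.* Put $\varphi(t)=t^{1/p}\ln^\beta(e/t)$ and $\mu_n=\mu\{|h|>2^n\}$. For $u<\infty$,
$$h^*(t)^u\approx\sum_{n\in\mathbb Z}2^{nu}1_{\{t<\mu_n\}},\qquad \int_0^t\varphi(\xi)^u\frac{d\xi}\xi\approx\varphi(t)^u.$$
So membership means $(2^n\varphi(\mu_n))_{n\ge0}\in\ell^u$. The same holds for $u=\infty$, since $\varphi$ is equivalent to an increasing function. If also $2^n\varphi(\mu_n)\to0$, the truncations of $h$ converge to $h$.

It remains to compare $2^n\varphi(\mu_n)=\ln^\beta(e/\mu_n)\,d_n^{1/p}$ with $(n+1)^\beta d_n^{1/p}$. If either sequence is bounded, then $\mu_n\le2^{-n}$ for large $n$, because $p>1$. Indices with $\mu_n\le2^{-2np}$ give exponentially small terms in both sequences. For all other large $n$ we have $\ln(e/\mu_n)\approx n+1$. ∎

Define
$$\|c\|_{\mathcal C}=\inf\{\|a\|_R\|b\|_Q:\ a,b\ge0,\ |c|\le a*b\},\qquad \mathcal C=\{c:\|c\|_{\mathcal C}<\infty\}.$$

**Lemma 6.** *We have $h\in\mathcal R$ if and only if $d(h)\in\mathcal C$. Moreover, for every $c\in\mathcal C$ there is $h\in\mathcal R$ with $d_n(h)\ge |c_n|$ for all large $n$.*

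*Proof.* Let $f\in L_{pr}$ and $g\in L_{pq}$. Replacing them by $|f|+2$ and $|g|+2$, we may assume $f,g>1$. If $f(x)g(y)>2^n$, let $i$ be the largest integer in $[0,n]$ with $f(x)>2^i$. Then $2g(y)>2^{n-i}$. Hence $d(f\otimes g)\le d(f)*d(2g)$, and Lemma 5 gives $d(h)\in\mathcal C$ for every $h\in\mathcal R$.

Conversely, let $a\in\ell^R$ and $b\in\ell^Q$ be nonnegative. Put
$$\tilde a_i=2^{-ip}a_i,\qquad \tilde b_i=2^{-ip}b_i,\qquad M=3\Big(1+\sum_i(\tilde a_i+\tilde b_i)\Big).$$
Choose $N\ge1$ with $M\sum_{i\ge N}(\tilde a_i+\tilde b_i)\le1$. Let $f=2^{i+1}$ on disjoint sets $E_i$ of measure $M\tilde a_i$ for $i\ge N$, and let $f=2^N$ elsewhere. Define $g$ and sets $F_i$ in the same way from $b$. For $n\ge N$ we have $d_n(f)=M\sum_{k\ge0}2^{-kp}a_{n+k}$. Thus $f\in L_{pr}$, and likewise $g\in L_{pq}$.

Let $\Omega_n=\{f\otimes g>2^n\}$. For $n<2N$ this set is all of $I^2$. For $n\ge2N$ it contains:

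- the rectangles $E_i\times F_j$ with $i+j=n$ and $i,j\ge N$;
- the strips $I\times F_j$ and $E_j\times I$ with $n-N<j\le n$.

Split $\sum_{i+j=n}\tilde a_i\tilde b_j$ into the three parts $i,j\ge N$; $i<N$; and $j<N$. By the choice of $M$, each part is at most $\mu(\Omega_n)/3$. Hence $d_n(f\otimes g)\ge(a*b)_n$ for $n\ge2N$, which proves the last assertion.

If $d(h)\le a*b$, it follows that $\mu\{|h|>2^n\}\le\mu(\Omega_n)$ for all $n\ge0$. Since $f\otimes g>1$, this gives $h^*\le(2f\otimes g)^*$. ∎

**Lemma 7.** *If $\gamma\ge0$, the functional $\|\cdot\|_{\mathcal C}$ is countably subadditive. For every $\gamma$, the set $X$ is a symmetric space.*

*Proof.* Let $\gamma\ge0$. Take nonnegative $a^{(l)},b^{(l)}$ in the unit balls of $\ell^R,\ell^Q$, and take $\theta_l>0$ with $\sum_l\theta_l=1$. Put
$$a=\Big(\sum_l\theta_l(a^{(l)})^R\Big)^{1/R},\qquad b=\Big(\sum_l\theta_l(b^{(l)})^Q\Big)^{1/Q},$$
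with suprema for infinite exponents. These sequences lie in the same unit balls. Since $1/R+1/Q\le1$, Hölder's inequality gives $\sum_l\theta_la_i^{(l)}b_j^{(l)}\le a_ib_j$. This proves countable subadditivity.

The unit ball of $\mathcal C$ is closed under coordinatewise limits. This follows from a diagonal argument, since each $(a*b)_n$ is a finite sum. Separating the terms with $i<k$ in $(a*b)_{n+k}=\sum_i a_ib_{n+k-i}$ gives
$$\|(c_{n+k})_n\|_{\mathcal C}\le(k+1)\|c\|_{\mathcal C}.$$
Also $|c_0|\le\|c\|_{\mathcal C}$.

Let $Z=\mathcal C$ if $\gamma\ge0$. If $\gamma<0$, then $s/p>1$, and we let $Z=\ell^{s/p,1}$; this space has all the properties just listed. In both cases $X=\{h:d(h)\in Z\}$. This set is stable under scalar multiplication, since $d_{n+1}(2h)=2^pd_n(h)$.

The functionals $e_n(h)=2^{n(p-1)}\int(|h|-2^n)_+\,d\mu$ are convex and satisfy
$$d_n(h/2)\le e_n(h)\le\sum_{k\ge0}2^{-k(p-1)}d_{n+k}(h).$$
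Put $V=\{h:\|e(h)\|_Z\le1\}$. The last inequalities, together with $e(h/\lambda)\le e(h)/\lambda$ for $\lambda\ge1$, show that $X=\bigcup_{\lambda>0}\lambda V$.

The set $V$ is convex, solid and rearrangement invariant. It contains the unit ball of $L_\infty$, is bounded in $L_1$, and is closed under increasing limits of nonnegative functions. Its gauge is therefore a rearrangement invariant function norm with the Fatou property. Such a norm is complete [4, Chapter 1]. ∎

## 3. Proof of Theorem 4

The matrix is symmetric, so we may assume $1<P\le2$. In this section constants depend only on $P$.

### 3.1. The lower bound

Let $y=(y_J)_{J\in\mathcal I_m}\ge0$. Then there are $a,b\ge0$ with
$$\sum_{J\in\mathcal I_m}y_J1_J\le a*b,\qquad \|a\|_P\le2,\qquad \|b\|_{P'}=\|y\|_{P'}. \tag{2}$$
For $m=0$, take $a=1_{\{0\}}$ and $b=y$. For $m\ge1$, take
$$a=2^{-m/P}1_{[0,2^{m+1})},\qquad b=2^{-m/P'}\sum_Jy_J1_{J-2^m}.$$
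Pairing (2) with $w$ gives $[w]_P\le2\|H_w\|$.

### 3.2. Setup for the upper bound

We may assume that $w$ is finitely supported and $[w]_P\le1/2$. Extend $w$ by zero to $\mathbb Z$. Write $w_K=w1_K$, and let $\check v(n)=v(-n)$ denote reflection.

Let $a\ge0$ be a finitely supported **even** sequence on $\mathbb Z$. For $m\ge0$ put
$$\alpha_m=a\,1_{\{i:\,|i|\in B_m\}},\qquad A_m=\sum_{l\le m}\alpha_l,\qquad t_m=1_{[2^{m+2},\infty)}\cdot(w*\alpha_m).$$
Set these sequences equal to zero for $m<0$. The main estimate is
$$G:=\Big\|\sum_mt_m\Big\|_P^P\le C\|a\|_P^P. \tag{3}$$
Note that $G$ is finite.

Call an integer interval of length $2^k$ *admissible* if its least element is at least $2^k$. Both halves of an admissible interval are admissible.

Fix a shift $\omega\in\mathbb Z$. Let $\mathcal D_k$ consist of the admissible intervals $K=\omega+[l2^k,(l+1)2^k)$, $l\in\mathbb Z$, with $w(K)>0$. The union of the $\mathcal D_k$ is finite. Its maximal members, called *roots*, are pairwise disjoint.

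For $K\in\mathcal D_k$, with halves $K',K''$ when $k\ge1$, define
$$x_K=w(K)^P,\qquad \nu_K=\|w_K*A_{k-3}\|_P^P,\qquad \tau_K=\frac{\nu_K}{x_K},\qquad \varepsilon_K=\frac{\min(w(K'),w(K''))}{w(K)}.$$
For a half of zero mass, put $x=\nu=0$. With $c_P=1-2^{1-P}$, these quantities satisfy
$$\sum_{K\in\mathcal D_k}x_K\le1, \tag{4}$$
$$\nu_{K'}+\nu_{K''}\le\nu_K,\qquad x_{K'}+x_{K''}\le(1-c_P\varepsilon_K)x_K, \tag{5}$$
$$\sum_{K\text{ root}}\nu_K\le G. \tag{6}$$

For (4), each $K\in\mathcal D_k$ is covered by two members of $\mathcal I_k$, and each member of $\mathcal I_k$ meets at most two such $K$. The sum is thus at most $2^P[w]_P^P\le1$.

The first inequality in (5) holds because $A_m$ increases with $m$ and $\xi^P+\eta^P\le(\xi+\eta)^P$ for $\xi,\eta\ge0$. The second follows from
$$1-\varepsilon^P-(1-\varepsilon)^P\ge\varepsilon-\varepsilon^P\ge c_P\varepsilon\qquad(0\le\varepsilon\le\tfrac12).$$

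For (6), if $K\in\mathcal D_k$, then $w_K*A_{k-3}$ is supported in $[2^{k-1},\infty)$. It is therefore at most $\sum_m1_{[2^{m+2},\infty)}(w_K*\alpha_m)$. Summed over the disjoint roots, these functions are at most $\sum_mt_m$. This gives (6).

### 3.3. An energy inequality

For $k\ge1$ put
$$\Delta_k=\sum_{\substack{K,L\in\mathcal D_k\\ \tau_L\le2\tau_K}}\varepsilon_Kx_K\nu_L .$$

**Lemma 8.** *For every shift $\omega$, we have $\sum_{k\ge1}\Delta_k\le 3G/c_P$.*

*Proof.* Let
$$\phi(K,L)=\min(x_K\nu_L,\ 2\nu_Kx_L),\qquad \mathcal E_k=\sum_{K,L\in\mathcal D_k}\phi(K,L).$$
Let $\mathcal E_k^\circ$ be the same sum restricted to pairs of non-roots, and let $\rho_k$ be the sum of $\nu_K$ over the roots in $\mathcal D_k$. Use $\phi\le2\nu_Kx_L$ when $K$ is a root, and $\phi\le x_K\nu_L$ when $L$ is a root. By (4),
$$\mathcal E_k^\circ\ge\mathcal E_k-3\rho_k.$$

The non-roots of $\mathcal D_{k-1}$ are exactly the halves of positive mass of members of $\mathcal D_k$. Fix $K,L\in\mathcal D_k$. By (5), the sum of $\phi$ over the four pairs consisting of a half of $K$ and a half of $L$ is at most
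$$\min\big((1-c_P\varepsilon_K)x_K\nu_L,\ 2\nu_Kx_L\big).$$
This is always at most $\phi(K,L)$. If $\tau_L\le2\tau_K$, then $\phi(K,L)=x_K\nu_L$, so it is at most $\phi(K,L)-c_P\varepsilon_Kx_K\nu_L$. Therefore
$$\mathcal E_k\ge\mathcal E_{k-1}^\circ+c_P\Delta_k\ge\mathcal E_{k-1}-3\rho_{k-1}+c_P\Delta_k.$$
Sum over $k\ge1$. Since $\mathcal E_0\ge0$ and $\mathcal E_k=0$ for large $k$, the lemma follows from (6). ∎

### 3.4. Interaction between the two halves

**Lemma 9.** *Let $k\ge1$, and label the halves of each $K\in\mathcal D_k$ as $K',K''$ in either order. Then*
$$\Big\|\sum_{K\in\mathcal D_k}\check w_{K''}*(w_{K'}*A_{k-3})^{P-1}\Big\|_{P'}\le C\Delta_k^{1/P'}.$$

*Proof.* Write $A=A_{k-3}$ and $\psi_K=\check w_{K''}*w_{K'}*A$. Since $A$ is even, $\|\check v*A\|_P=\|v*A\|_P$ for every $v$.

*Case $P=2$.* We have
$$\langle\psi_K,\psi_L\rangle=\big[(\check w_{K''}*w_{K'})*(w_{L''}*A)*(\check w_{L'}*A)\big](0)\le w(K')w(K'')\,\nu_L\le\varepsilon_Kx_K\nu_L.$$
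By symmetry of the inner product,
$$\Big\|\sum_K\psi_K\Big\|_2^2\le2\sum_{\tau_L\le\tau_K}\langle\psi_K,\psi_L\rangle\le2\Delta_k.$$

*Case $P<2$.* Apply Young's inequality to $\psi_K$, taking the $\ell^1$ norm of $w$ on the lighter half. This gives
$$\|\psi_K\|_P\le\varepsilon_K\,w(K)\,\nu_K^{1/P}.$$
Since $0<P-1<1$, Jensen's inequality gives the pointwise bound
$$\check w_{K''}*(w_{K'}*A)^{P-1}\le w(K)^{2-P}\psi_K^{P-1}.$$
So the term indexed by $K$ has $\ell^{P'}$ norm at most
$$\varepsilon_K^{P-1}w(K)\,\nu_K^{1/P'}=\varepsilon_K^{P-1}x_K\tau_K^{1/P'}.$$

For $j\in\mathbb Z$, let $\mathcal K_j=\{K\in\mathcal D_k:2^j\le\tau_K<2^{j+1}\}$, and put
$$M_j=\sum_{K\in\mathcal K_j}x_K,\qquad D_j=\sum_{K\in\mathcal K_j}\varepsilon_Kx_K.$$
Then $D_j\le M_j\le1$ by (4). Keeping only the pairs $K,L\in\mathcal K_j$ in $\Delta_k$ gives $2^jD_jM_j\le\Delta_k$.

Let $\kappa=\min(P-1,\tfrac12)$. Since $1<P<2$, we have $\kappa>1/P'$. By Hölder's inequality,
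$$\sum_{K\in\mathcal K_j}\varepsilon_K^{P-1}x_K\le\sum_{K\in\mathcal K_j}\varepsilon_K^{\kappa}x_K\le D_j^\kappa M_j^{1-\kappa}\le(D_jM_j)^\kappa\le\min(1,2^{-j}\Delta_k)^\kappa.$$
The norm in the lemma is therefore at most
$$\sum_{j\in\mathbb Z}2^{(j+1)/P'}\min(1,2^{-j}\Delta_k)^\kappa\le C\Delta_k^{1/P'}.\qquad∎$$

### 3.5. Proof of (3)

Put $\lambda_m=\|\alpha_m\|_P$, so that $\sum_m\lambda_m^P=\|a\|_P^P$. We have $t_m\le\sum_{J\in\mathcal I_m}w_J*\alpha_m$, and at most three of these summands are nonzero at any point. Hence $\|t_m\|_P\le C\lambda_m$.

Telescoping, and using $P-1\le1$, we get
$$\Big(\sum_mt_m\Big)^P\le P\sum_mt_m\Big(\sum_{l\le m}t_l\Big)^{P-1}\le P\sum_mt_m\big(t_m^{P-1}+t_{m-1}^{P-1}+(w*A_{m-2})^{P-1}\big).$$
Hölder's inequality then gives
$$G\le C\|a\|_P^P+P\sum_{m\ge2}G_m,\qquad G_m=\sum_{j\ge2^{m+2}}\sum_nw_n\,\alpha_m(j-n)\,(w*A_{m-2})(j)^{P-1}. \tag{7}$$

Choose $N$ so that $\alpha_m=0$ for $m\ge N$, and take $\omega$ uniformly at random in $\{0,\dots,2^N-1\}$.

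Consider a nonzero term $(j,n)$ of $G_m$. Then $2^{m-1}\le|j-n|<2^m$. Also, $(w*A_{m-2})(j)$ depends only on the values of $w$ on $U=\{i:|i-j|<2^{m-2}\}$. With probability $1/8$, the shifted grid contains an interval $K=[z-2^m,z+2^m)$ with
$$z\in[j+2^{m-2},\,j+2^{m-1})\ \text{ if } n>j,\qquad z\in(j-2^{m-1},\,j-2^{m-2}]\ \text{ if } n<j.$$
One half of this $K$ contains $U$, and the other contains $n$. Since $j\ge2^{m+2}$, we have $z-2^m\ge2^{m+1}$, so $K\in\mathcal D_{m+1}$.

All terms are nonnegative. Summing over both labellings of the halves, we obtain
$$G_m\le8\,\mathbb E\sum_{K\in\mathcal D_{m+1}}\sum_{(K',K'')}\big\langle w_{K''}*\alpha_m,\ (w_{K'}*A_{m-2})^{P-1}\big\rangle\le C\lambda_m\,\mathbb E\,\Delta_{m+1}^{1/P'}.$$
In the last step we moved $w_{K''}$ to the other side of the pairing and applied Lemma 9.

Hölder's inequality in $m$ and Lemma 8 give $\sum_mG_m\le C\|a\|_PG^{1/P'}$. By (7),
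$$G\le C\|a\|_P^P+C\|a\|_PG^{1/P'}.$$
Since $G<\infty$, this proves (3).

### 3.6. Conclusion

Let $H^0$ be the part of $H_w$ consisting of the entries in row $j$ and column $i$ for which $i\in B_m$ and $j\ge2^{m+2}$ for some $m$. If $a\ge0$ on $\mathbb N_0$ is extended evenly, then $H^0a\le\sum_mt_m$. By (3), $H^0$ is bounded on $\ell^P$.

The row sums of $H^0$ are at most $w([j,2j])\le1$, so it is bounded on $\ell^\infty$. Since $P\le P'<\infty$, interpolation shows that it is bounded on $\ell^{P'}$. Its transpose is therefore bounded on $\ell^P$.

The entries belonging to neither $H^0$ nor its transpose satisfy $i<8(j+1)$ and $j<8(i+1)$. Their row and column sums are at most $\sup_jw([j,9j+7])\le C$. This part is bounded on $\ell^P$ by Schur's test. Theorem 4 follows. ∎

## 4. Proof of Theorem 1(b)

The first sentence of Theorem 1 was proved in Lemma 7. Now let $\gamma=0$, so that $1<R\le2$ and $Q=R'$. Put $c=d(h)$.

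**1 ⇒ 2.** By Lemma 6, $c\le a*b$ with nonnegative $a\in\ell^R$ and $b\in\ell^Q$. Theorem 4 gives
$$\sum_nw_nc_n\le\sum_{i,j}w_{i+j}a_ib_j\le C[w]_R\|a\|_R\|b\|_Q.$$

**2 ⇒ 3.** Rescale $c$ so that the supremum in condition 2 is at most $1$. Let $\mathcal U$ be the set of real sequences $v$ such that, for some $y_J\ge0$,
$$|v|\le\sum_m\sum_{J\in\mathcal I_m}y_J1_J,\qquad\sum_m\|(y_J)_{J\in\mathcal I_m}\|_Q\le1.$$
This set is convex. Each integer lies in only finitely many $J$, so a diagonal argument shows that $\mathcal U$ is closed in the product topology.

If $c\notin\mathcal U$, the Hahn–Banach theorem gives a finitely supported real sequence $w$ with
$$\sum_n|w_n|c_n\ge\langle w,c\rangle>\sup_{v\in\mathcal U}\langle w,v\rangle=[\,|w|\,]_R.$$
This contradicts the normalization. Hence $c\in\mathcal U$.

**3 ⇒ 1.** By (2) with $P=R$ and the countable subadditivity in Lemma 7, $c\in\mathcal C$. Apply Lemma 6. ∎

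## 5. Proofs of Theorems 1(a) and 2

For nonnegative $z\in\ell^T$, define the sequence $c^z$ by $c^z_n=2^{k\Gamma}z_k$ for $n\in B_k$. For every value of $\Gamma$,
$$c^z\in\mathcal C. \tag{8}$$
To see this, factor $z_k=\xi_k\eta_k$ with nonnegative $\xi\in\ell^R$ and $\eta\in\ell^Q$. Put
$$a=\sup_k\xi_k2^{-k/R}1_{[0,2^k)},\qquad b=\sup_k\eta_k2^{-k/Q}1_{[0,2^k)}.$$
Then $\|a\|_R\le\|\xi\|_R$ and $\|b\|_Q\le\|\eta\|_Q$. For $n\in B_k$ we have $(a*b)_n\ge(n+1)2^{-k/T}z_k\ge c_n^z/2$.

For a nonincreasing sequence $v\ge0$, put $\operatorname{av}_k(v)=2^{-k}\sum_{i<2^k}v_i$. Hardy's inequality gives
$$v\in\ell^\rho,\quad 1<\rho\le\infty\quad\Longrightarrow\quad\big(2^{k/\rho}\operatorname{av}_k(v)\big)_k\in\ell^\rho. \tag{9}$$

In both proofs below, if $0\le c\le a*b$ with nonnegative $a\in\ell^R$ and $b\in\ell^Q$, we put $v_i=a_i^*b_i^*$. By Hölder's inequality, $v\in\ell^T$.

### Proof of Theorem 1(a)

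Here $T>1$. If $0\le c\le a*b$, the rearrangement inequality gives
$$2^{-k\Gamma}\max_{n<2^k}c_n\le2^{-k\Gamma}\sum_{i<2^k}v_i=2^{k/T}\operatorname{av}_k(v).$$
The right side belongs to $\ell^T$ by (9). Together with (8) and Lemma 6, this proves
$$h\in\mathcal R\iff(2^{-k\gamma}N_k)\in\ell^\sigma,\qquad\text{where } N_k=\max_{n<2^k}d_n(h)^{1/p}. \tag{10}$$

Put $N_k'=\sup\{t^{1/p}h^*(t):2^{-2^k}\le t\le1\}$. Splitting the integral at the points $2^{-2^k}$ shows that (1) is equivalent to $(2^{-k\gamma}N_k')\in\ell^\sigma$.

Fix $k_0$ with $2^{k_0}\ge p$. If $n<2^k$ and $d_n(h)>1$, then $\mu_n:=\mu\{|h|>2^n\}>2^{-2^{k+k_0}}$. Letting $t\uparrow\mu_n$ gives $d_n(h)^{1/p}\le N'_{k+k_0}$. Hence $N_k\le1+N'_{k+k_0}$. Since $\gamma>0$, condition (1) implies $h\in\mathcal R$.

Conversely, let $h\in\mathcal R$; in particular $h\in L_1$. Suppose $t\ge2^{-2^k}$ and $2^n<h^*(t)\le2^{n+1}$ with $n\ge0$. Then $t\le\mu_n$, so $t^{1/p}h^*(t)\le2d_n(h)^{1/p}$. Since $h^*(t)\le\|h\|_1/t$, we have $n<2^{k+1}$ once $k$ is large. Thus $N_k'\le1+2N_{k+1}$ for large $k$, and (10) gives (1). ∎

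### Proof of Theorem 2

Here $\Gamma<0$, $T<1$ and $Q<\infty$. Put $S=s/p=-1/\Gamma$. A sequence $c$ belongs to $\ell^{S,T}$ exactly when $c^*\le c^z$ for some nonnegative $z\in\ell^T$. The converse assertion in Theorem 2 therefore follows from (8) and Lemma 6.

For the direct assertion we use O'Neil's convolution inequality [10]. For any set $E$ of $N$ integers,
$$\sum_{n\in E}(a*b)_n\le\Big(\sum_{i<N}a_i^*\Big)\Big(\sum_{i<N}b_i^*\Big)+N\sum_{i\ge N}v_i.$$
To check it, decompose $a$ and $b$ into layers. For indicators of sets of sizes $n_1\le n_2$, the right side equals $n_1\min(n_2,N)$, which bounds the left side.

Taking $N=2^k$, we obtain for $0\le c\le a*b$
$$2^{-k\Gamma}c^*_{2^k-1}\le\big(2^{k/R}\operatorname{av}_k(a^*)\big)\big(2^{k/Q}\operatorname{av}_k(b^*)\big)+\sum_{l\ge k}2^{(l-k)\Gamma}\,2^{l/T}v_{2^l}.$$
The first term belongs to $\ell^T$ by (9) and Hölder's inequality. So does the second, because $\Gamma<0$ and $(2^{l/T}v_{2^l})\in\ell^T$. Hence $c\in\ell^{S,T}$.

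Since $T<1$, we have $\ell^{S,T}\subset\ell^{S,1}$, and so $\mathcal R\subset Y$. By Lemma 7, $Y$ is a symmetric space. ∎

## 6. Proof of Corollary 3

**(a)** Put $U=u/p$. By Lemmas 5 and 6, $L_{pu}(\log L)^\beta$ is a target if and only if
$$\big((n+1)^{p\beta}c_n\big)\in\ell^U \tag{11}$$
for every nonnegative $c\in\mathcal C$.

Since $\ell^Q\subset\mathcal C$, testing on sparse sequences forces $\beta\le0$. For $c=c^z$, condition (11) reads
$$\big(2^{kp(\beta+1/u+\gamma)}z_k\big)\in\ell^U.$$
This holds for all $z\in\ell^T$ exactly when $\beta+1/u+\gamma<0$, or when $\beta+1/u+\gamma=0$ and $u\ge\sigma$. By (8), the stated conditions are necessary.

Now assume these conditions, and let $c\in\mathcal C$ be nonnegative.

- If $\gamma>0$, Section 5 gives $c\le c^z$ for some $z\in\ell^T$, so (11) holds.
- If $\gamma<0$, Section 5 gives $c^*\le c^z$. The weight $(n+1)^{p\beta}$ is nonincreasing, so (11) follows by rearrangement.
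- If $\gamma=0$, then $c$ is bounded. This gives (11) unless $\beta=-1/u$ and $1\le U<\infty$. In that case it suffices to know that $\sum_n c_n/(n+1)<\infty$. This is Hilbert's inequality, or Theorem 4 with $w_n=1/(n+1)$.

**(b)** For $\gamma\ge0$, the inclusions follow from the minimality of $\mathcal R$. For $\gamma<0$, we have $\ell^{S,1}\subset\ell^S\cap\ell^{S,Q}$ and $1/S-1/Q=1/R-1<0$. Rearrangement and Lemma 5 then give $Y\subset L_{ps}\cap L_{pq}(\log L)^{1/r-1/p}$.

Let $r<\infty$. For large $k$, put $n_k=2^k$ and
$$\zeta_k=\frac{2^{k\Gamma}}{\ln k}\ \text{ if }\gamma\ge0,\qquad \zeta_k=\frac{k^{-1/S}}{\ln k}\ \text{ if }\gamma<0.$$
Let $h$ equal $2^{n_k+1}$ on disjoint sets of measure $2^{-pn_k}\zeta_k$, and vanish elsewhere. Then
$$d_n(h)\approx2^{-p(n_k-n)}\zeta_k\qquad(n_{k-1}<n\le n_k).$$

Let $(u,\beta)$ be allowed by (a). If $\gamma\ge0$, then $\beta+\gamma\le-1/u$. If $\gamma<0$, then either $\beta<0$, or $\beta=0$ and $u\ge s$. In each case $(2^{k\beta}\zeta_k^{1/p})$ belongs to $\ell^u$ and tends to zero. By Lemma 5, $h$ lies in the closure of $L_\infty$ in $L_{pu}(\log L)^\beta$.

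However, $h\notin X$:

- If $\gamma>0$, condition (10) fails because $\sigma<\infty$.
- If $\gamma=0$, put $w_{n_k}=1/k$ and $w=0$ elsewhere. Each $J\in\mathcal I_m$ contains at most one $n_k$, so $[w]_R<\infty$. But $\sum_nw_nd_n(h)=\infty$.
- If $\gamma<0$, then $\zeta\notin\ell^{S,1}$, so $d(h)\notin\ell^{S,1}$. ∎

## 7. Why the case $\gamma<0$ is different

When $\gamma<0$, the size of $\|1_E\|_{\mathcal C}$ depends on the additive structure of $E$. Take $M>8N^2$ and compare
$$E=\{Mk:N\le k<2N\},\qquad E'=\{Mk+k^2:N\le k<2N\}.$$
Choosing $a=b=1_{\{Mk:\,0\le k<2N\}}$ shows that $\|1_E\|_{\mathcal C}\le4N^{1/S}$.

The nonzero differences of elements of $E'$ are all distinct. Hence, for $a\ge0$ on $\mathbb Z$,
$$\|1_{E'}*a\|_2^2\le N\|a\|_2^2+N\|a*\check a\|_2\le2N\|a\|_{4/3}^2.$$
So the form $\sum_{n\in E'}(a*b)_n$ has norm at most $(2N)^{1/2}$ on $\ell^{4/3}\times\ell^2$.

Young's inequality bounds the norm of this form on $\ell^{1/x}\times\ell^{1/y}$ by $N^{2-x-y}$ throughout the triangle $x,y\le1\le x+y$. The previous estimate improves this by a power of $N$ at $(3/4,1/2)$. Since $(1/R,1/Q)$ is an interior point of the triangle, interpolation gives the bound $CN^{1-1/S-\eta}$ there, for some $\eta>0$. Therefore
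$$\|1_{E'}\|_{\mathcal C}\ge C^{-1}N^{1/S+\eta}.$$
A perturbation that is arbitrarily small relative to the spacing thus changes $\|\cdot\|_{\mathcal C}$ by a power of $N$. An exact description of $\mathcal R$ for $\gamma<0$ would have to detect this.

## References

1. L. Arnold, C. Le Merdy and S. Zadeh, *Hankel operators on $L^p(\mathbb R_+)$ and their $p$-completely bounded multipliers*, arXiv:2301.09481.
2. S. V. Astashkin, *Tensor product in symmetric function spaces*, Collect. Math. 48 (1997), 375–391; arXiv:math/9812155.
3. S. V. Astashkin, L. Maligranda and E. M. Semenov, *Multiplicator space and complemented subspaces of rearrangement invariant space*, J. Funct. Anal. 202 (2003), 247–276.
4. C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
5. F. F. Bonsall, *Boundedness of Hankel matrices*, J. London Math. Soc. (2) 29 (1984), 289–300.
6. T. Ehrhardt, R. Hagger and J. A. Virtanen, *Bounded and compact Toeplitz+Hankel matrices*, arXiv:2007.04744.
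7. J. J. F. Fournier and B. G. Wagner, *Paley's theorem for Hankel matrices via the Schur test*, arXiv:1505.01760.
8. M. Milman, *Tensor products of function spaces*, Bull. Amer. Math. Soc. 82 (1976), 626–628.
9. F. Nazarov, S. Treil and A. Volberg, *The $Tb$-theorem on non-homogeneous spaces*, Acta Math. 190 (2003), 151–239.
10. R. O'Neil, *Convolution operators and $L(p,q)$ spaces*, Duke Math. J. 30 (1963), 129–142.
11. R. O'Neil, *Integral transforms and tensor products on Orlicz spaces and $L(p,q)$ spaces*, J. Analyse Math. 21 (1968), 1–276.
12. W. T. Sledd and D. A. Stegenga, *An $H^1$ multiplier theorem*, Ark. Mat. 19 (1981), 265–270.
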